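\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dt}{\delta t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title{An explicit energy correction for general dissipative systems:\\ original energy stability for any scheme without loss of order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized scalar auxiliary variable (GSAV) approach and its relaxed version \cite{ZS} give linear high-order schemes for general dissipative systems. However, they are only guaranteed to dissipate a modified energy, and they can have wrong steady states. We propose an explicit energy correction (EC) which can be attached to any scheme and involves no nonlinear equation, not even a scalar one. We prove that it dissipates the original energy for every time step, and that it increases the error of the underlying scheme by at most a constant factor. No gradient structure, convexity or contractivity is required. The main hypothesis is a quantitative form of the statement that the solution is at rest at critical points of the energy. As an application, we obtain linear implicit-explicit schemes of orders $k=1,\dots,6$, with optimal error estimates, for a class of systems which includes the Cahn-Hilliard-Navier-Stokes equations. We also show that the hypothesis cannot be dropped: for an explicit polynomial system, no scheme using finitely many arithmetic operations per step is both convergent and energy dissipative.
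\end{abstract}

\section{Introduction}

The energy law is often the only a priori estimate available for a nonlinear dissipative system, and much work has gone into schemes which inherit it. Ideally, such a scheme is linear, is of high order, applies beyond gradient flows, and dissipates the original energy for every time step. The main approaches each give up part of this list.
(i) Convex splitting and discrete gradient methods \cite{Eyre,MQR} require nonlinear solvers.
(ii) Exponential Runge-Kutta methods dissipate the original energy of gradient flows, unconditionally up to third order \cite{FSY} and under a step restriction in general \cite{QZZ}. Implicit-explicit (IMEX) multistep methods dissipate a modified energy \cite{QWWX}.
(iii) The SAV approach \cite{SXY}, the GSAV approach \cite{HS1} and their relaxed versions \cite{JZZ,ZS,LZL} are linear and unconditionally stable, but for a modified energy.
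(iv) Projection, relaxation, supplementary variable and Lagrange multiplier methods \cite{GQ,Ran,GHW,CLS,LZhL} impose the original energy law through a nonlinear scalar equation, which degenerates near steady states. For example, the analysis in \cite{CSW} assumes $\dt\le(\gamma/4)^4$, where $\gamma$ is a lower bound for the absolute rate of change of the potential energy. Variants which avoid the nonlinear equation \cite{JZ,Tap} control a general energy only in a relaxed or approximate sense.
(v) The framework of \cite{CWZ}, which is the closest to ours in spirit, corrects an arbitrary predictor by a multiplier for the energy inequality. It concerns gradient flows, and its error analysis is for exponential Runge-Kutta predictors.

To fix the idea, consider a system with an energy law,
\begin{equation}\label{sys}
\phi_t+\cA\phi+g(\phi)=0,\qquad \frac{d}{dt}E(\phi)=-\cK(\phi)\le0 .
\end{equation}
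Zhang and Shen \cite{ZS} showed that their relaxed GSAV (R-GSAV) scheme satisfies $E(\phi^{n+1})\le E(\phi^n)$ in three of the four cases of its definition, and left the fourth open. A natural remedy is to push the numerical solution down the gradient of $E$ whenever its energy is too high. This meets two difficulties. The gradient is small near steady states, where dissipative systems spend most of their time. Moreover, an explicit correction removes slightly too much energy, and a monotone scheme can never give it back, so these losses add up.

The main purpose of this paper is to construct a correction which overcomes both difficulties. It turns predicted values $\bar\phi^n$, of arbitrary origin, into values $\phi^n$ with the following properties:
\begin{itemize}
\item Each step is given by a closed formula, with at most three evaluations of $E$ and two of its gradient. In our examples, a gradient costs one linear solve with constant coefficients.
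\item The original energy is dissipated unconditionally. In our examples, all limit points of $\phi^n$ are true steady states, whatever the time step (Theorem \ref{th:stab}).
\item If $u$ is the exact solution, then in the energy norm
\[
\max_n\|\phi^n-u(t^n)\|\le C\max_n\|\bar\phi^n-u(t^n)\|
\]
(Theorem \ref{th:main}). This holds under one inequality \eqref{H} on $u$, which is satisfied by every smooth solution with $\cK>0$, the setting of \cite{ZS}. For gradient flows and for Cahn-Hilliard-Navier-Stokes flows, $C$ does not depend on any lower bound for $\cK$ or for the gradient of $E$. The estimate can also hold uniformly in time.
\item With an IMEX BDF$k$ predictor, $1\le k\le 6$, whose nonlinear term is evaluated at the corrected values, the error is $O(\dt^k)$ (Theorem \ref{th:bdf}).
\end{itemize}
Without \eqref{H}, a convergent linear scheme which dissipates the original energy need not exist at all (Theorem \ref{th:no}).

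The paper is organized as follows. Section \ref{s2} reviews the GSAV and R-GSAV approaches. In Section \ref{s3} we present the EC approach and prove its stability. Section \ref{s4} contains the error analysis, which is extended in Section \ref{s5} to fully discrete schemes and singular energies. Section \ref{s6} gives the applications and the impossibility result.

\section{A brief review of the GSAV and relaxed GSAV approaches}\label{s2}

\subsection{The GSAV approach}
With $\partial v^n=v^n-v^{n-1}$, the BDF$k$ and extrapolation formulas are defined by
\[
\alpha_kv^{n}-A_k(v^{n-1})=\sum_{j=1}^k\frac1j\partial^jv^{n},\qquad B_k(v^{n-1})=v^{n}-\partial^kv^{n}.
\]
Assume $E>0$ and set $R^0=E(\phi^0)$. The GSAV scheme \cite{HS1} can be written as
\begin{align}
&\frac{\alpha_k\bar\phi^{n}-A_k(\phi^{n-1})}{\dt}+\cA\bar\phi^{n}+g\big(B_k(\bar\phi^{n-1})\big)=0,\label{g1}\\
&\xi^{n}=\frac{R^{n-1}}{E(\bar\phi^{n})+\dt\,\cK(\bar\phi^{n})},\qquad
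\phi^{n}=\big[1-(1-\xi^{n})^{k+1}\big]\bar\phi^{n},\label{g2}
\end{align}
with $R^{n}=\xi^{n}E(\bar\phi^{n})$. The quantity which decreases is $R^n$.

\subsection{The relaxed GSAV approach}
The R-GSAV scheme keeps \eqref{g1}-\eqref{g2} and changes the update of $R$. The four cases of \cite[Theorem 3.1]{ZS} amount to
\[
R^{n}=\min\{R^{n-1},E(\phi^{n})\};
\]
compare \cite{LZL}. Relaxation does not exclude wrong steady states. Take $\phi_t+\phi-4=0$ with $\cA=1$, $E=\frac12(\phi-4)^2+1$ and $\cK=(\phi-4)^2$. For $k=1$, $\dt=3$ and $\phi^0=0$, we find $\bar\phi^1=3$, $\xi^1=2$, $\phi^1=0$ and $R^1=R^0=9$. Hence $\phi^n=0$ and $R^n=E(\phi^n)$ for all $n$, although the only steady state is $4$. The reason is that \eqref{g2} moves the solution towards the origin, which has no relation to $E$.

\section{The energy correction (EC) approach}\label{s3}

Let $V$ be a real Hilbert space, the energy space, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We denote by $p(v)\in V$ the gradient of $E\in C^1(V)$. For instance, if $E(v)=\frac12\|v\|^2+\int_\Omega F(v)\,dx$ with $\|v\|^2=(\cL v,v)_{L^2}$, then $p(v)=v+\cL^{-1}F'(v)$. Linear constraints, such as mass conservation and incompressibility, are built into $V$ and are thus preserved.

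We assume that $E$ is bounded below, that its sublevel sets are bounded, and that $p$ is Lipschitz on bounded sets. Let $E_*$ be an upper bound for the exact and numerical initial energies, and choose $r$ such that $E(v)\le E_*$ implies $\|v\|\le r$. Fix $\Lambda\ge1$ such that, on the ball $\|v\|\le r+2$, the map $p$ is $\Lambda$-Lipschitz and $\|p\|\le\Lambda$. By Taylor's formula,
\begin{equation}\label{taylor}
\Big|E\big(v-\lambda p(v)\big)-E(v)+\lambda\|p(v)\|^2\Big|\le\frac\Lambda2\lambda^2\|p(v)\|^2
\quad\text{if }\|v\|\le r+1,\ 0\le\lambda\le\frac1\Lambda .
\end{equation}

The scheme has two parameters, $0\le\sigma\le1/\Lambda$ and $\theta>0$. Given the values up to level $n-1$, we compute $\phi^n$ in two steps.

\medskip\noindent\textbf{Step 1:} Compute a prediction $\bar\phi^n\in V$ by any method. The EC/BDF$k$ scheme uses
\begin{equation}\label{bdf}
\frac{\alpha_k\bar\phi^{n}-A_k(\bar\phi^{n-1})}{\dt}+\cA\bar\phi^{n}+g\big(B_k(\phi^{n-1})\big)=0,
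\end{equation}
where, as in \cite{HS2}, the corrected values enter through the nonlinear term.

\medskip\noindent\textbf{Step 2:} Set
\[
z^n=\phi^{n-1}-\sigma p(\phi^{n-1}),\qquad X_n=E(\bar\phi^n)-E(z^n),\qquad q_n=\|p(\bar\phi^n)\|.
\]
If $0<2\Lambda X_n\le q_n^2$, set also
\begin{equation}\label{w}
\lambda_n=\frac{X_n}{q_n^2}\Big(1+\frac{2\Lambda X_n}{q_n^2}\Big),\qquad w^n=\bar\phi^n-\lambda_np(\bar\phi^n),
\end{equation}
and consider the test
\begin{equation}\label{test}
\|w^n-\bar\phi^n\|\le\theta\|\bar\phi^n-z^n\|\quad\text{and}\quad E(w^n)\le E(z^n).
\end{equation}
Then $\phi^n$ is chosen according to the following four cases:
\begin{enumerate}
\item If $X_n\le0$, then $\phi^n=\bar\phi^n$.
\item If $0<2\Lambda X_n\le q_n^2$ and \eqref{test} holds, then $\phi^n=w^n$.
\item If $0<2\Lambda X_n\le q_n^2$ and \eqref{test} fails, then $\phi^n=z^n$.
\item If $2\Lambda X_n>q_n^2$, then $\phi^n=z^n$.
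\end{enumerate}

\begin{thm}\label{th:stab}
For arbitrary predictions $\bar\phi^n\in V$, we have $\|\phi^n\|\le r$ and
\begin{equation}\label{stab}
E(\phi^n)-E(\phi^{n-1})\le-\frac\sigma2\|p(\phi^{n-1})\|^2\qquad\forall n\ge1.
\end{equation}
If $\sigma>0$, then $p(\phi^n)\to0$. If in addition $p-I$ maps bounded sets into compact sets, then $\{\phi^n\}$ is relatively compact in $V$ and all its limit points are critical points of $E$.
\end{thm}

\begin{proof}
In all four cases $E(\phi^n)\le E(z^n)$. If $E(\phi^{n-1})\le E_*$, then \eqref{taylor} with $\lambda=\sigma$ gives \eqref{stab}, so the first assertion follows by induction. Summing \eqref{stab} gives $\sigma\sum_n\|p(\phi^n)\|^2<\infty$. The last assertion follows from $\phi^n=p(\phi^n)-(p-I)(\phi^n)$ and the continuity of $p$.
\end{proof}

\begin{remark}
Correction along the gradient is the idea of projection methods \cite{GQ}, and $X_n/q_n^2$ is Polyak's step length \cite{Pol}. Comparing a candidate with a gradient step is a known safeguard in optimization \cite{LL}. The first inequality in \eqref{test} has a different role. It permits a correction only when the prediction has moved much farther than the length of the correction. This will let us charge the excess loss of energy to the motion of the exact solution.
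\end{remark}

\section{Error estimate}\label{s4}

Let $u$ be an exact solution on $[0,T]$, with $T\le\infty$, and write
\[
P(t)=\|p(u(t))\|,\qquad D(s,t)=E(u(s))-E(u(t))=\int_s^t\cK(u)\,dt'\ge0 .
\]
Our hypothesis is that, for some $M\ge1$,
\begin{equation}\label{H}\tag{H}
\|u(s)-u(t)\|\le M\Big(D(s,t)^{1/2}+\frac{t-s}{T}P(t)\Big),\qquad0\le s\le t\le T .
\end{equation}
If $T=\infty$, only finite times are considered and the last term is omitted. We first show that \eqref{H} is a mild condition.

\begin{lem}\label{lem:H}
For $T<\infty$, each of the following conditions implies \eqref{H}.
\begin{enumerate}
\item[(a)] $u$ is Lipschitz in $V$ and $P(t)>0$ on $[0,T]$.
\item[(b)] $u$ is Lipschitz in $V$ and $\|u_t\|\le c_0P$.
\item[(c)] There is a Hilbert norm $|\cdot|_W\le c_1\|\cdot\|$ in which $u$ is absolutely continuous, and constants $c_2,c_3,c_4>0$, such that
\begin{align}
&E(v)-E(w)-(p(w),v-w)\ge c_2\|v-w\|^2-c_3|v-w|_W^2,&&\|v\|,\|w\|\le r,\label{gard}\\
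&|u_t|_W\le c_4\cK(u)^{1/2},\qquad|(p(u),v)|\le c_4\cK(u)^{1/2}|v|_W,&&v\in V,\ \text{a.e. }t.\label{ons}
\end{align}
\end{enumerate}
In case (c), $M$ depends only on $c_2,c_3,c_4,T$, and $\cK(u)\ge\kappa P^2$ with $\kappa=(c_1c_4)^{-2}$. If (c) holds on $[0,\infty)$ and $E(u(t))-\lim_{t'\to\infty}E(u(t'))\le CP(t)^2$ for large $t$, then \eqref{H} holds with $T=\infty$.
\end{lem}

Since $\cK(u)=-(p(u),u_t)$, case (a) contains every $C^1$ solution with $\cK>0$. It also allows $\cK\equiv0$. Case (b) is the condition under which Norton and Quispel \cite{NQ} obtained error bounds, uniform near critical points, for integral-preserving ODE methods. Case (c) is suited to parabolic equations. The last condition is the {\L}ojasiewicz inequality with exponent $1/2$.

\begin{proof}
Case (a) is immediate. In case (b),
\[
\|u(s)-u(t)\|\le c_0\int_s^t\big(P(t)+\Lambda\|u(t')-u(t)\|\big)dt',
\]
and Gronwall's lemma applies.

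In case (c), let $h=t-s>0$ and $D=D(s,t)$. Choose $t_*\in(s,t)$ at which \eqref{ons} holds and $\cK(u(t_*))\le D/h$. For $t'\in\{s,t\}$ we have
\[
|u(t')-u(t_*)|_W\le c_4J,\qquad J:=\int_s^t\cK(u)^{1/2}\le(hD)^{1/2}.
\]
We apply \eqref{gard} with $v=u(t')$ and $w=u(t_*)$, and obtain
\[
c_2\|u(t')-u(t_*)\|^2\le D+c_4^2(D/h)^{1/2}J+c_3c_4^2J^2\le(1+c_4^2)D+c_3c_4^2J^2 .
\]
Since $J^2\le TD$, this proves \eqref{H} without its last term. Taking $v=p(u)$ in \eqref{ons} gives $\cK\ge\kappa P^2$.

For $T=\infty$ it remains to show that $J^2\le CD$. Let $H(t)=E(u(t))-\lim E(u)$, so that $H'=-\cK$ and $H\le C\cK$ after some time $T_0$. On $[0,T_0]$ we use the Cauchy-Schwarz inequality. After $T_0$ we have $\cK^{1/2}\le-C(H^{1/2})'$, and we use $H(s)^{1/2}-H(t)^{1/2}\le D(s,t)^{1/2}$.
\end{proof}

\subsection{Arbitrary predictors}
Let $0=t^0<\dots<t^N\le T$ be any grid, and set $u^j=u(t^j)$, $P_j=P(t^j)$ and $D_{i,j}=D(t^i,t^j)$. The following is our main result.

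\begin{thm}\label{th:main}
Assume \eqref{H} and $\sigma N\le S$. Let $0<\rho\le1$ be such that
\begin{align}
&\|\phi^0-u^0\|\le\rho,\qquad\|\bar\phi^j-u^j\|\le\rho&&(1\le j\le N),\label{inp}\\
&6\sigma P_j^2\le D_{j,j+1}+\rho P_j/N&&(0\le j<N).\label{sig}
\end{align}
There are positive constants $\theta_0$ and $C$, depending only on $\Lambda$, $M$ and $S$, such that for $0<\theta\le\theta_0$,
\begin{equation}\label{main}
\max_{0\le n\le N}\|\phi^n-u^n\|\le C\theta^{-1}e^{CS/\theta^2}\rho .
\end{equation}
\end{thm}

\begin{remark}\label{rem:sig}
Condition \eqref{sig} says that we do not impose more dissipation than $u$ has, up to the error level. It holds in each of the following situations, where the last two refer to a uniform step $\dt\le1$ and $T<\infty$.
\begin{itemize}
\item $\sigma=0$. Then $S=0$, and \eqref{main} is uniform in time whenever \eqref{H} holds with $T=\infty$.
\item $\sigma\le\dt^{k+1}$ and $\rho\ge6\Lambda T\dt^k$. This follows from $P_j\le\Lambda$.
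\item $\cK(u)\ge\kappa P^2$ and $\sigma\le\sigma_0\dt$, with a suitable $\sigma_0=\sigma_0(\Lambda,M,\kappa)\in(0,1]$. Indeed, for $t^j\le t\le t^{j+1}$, \eqref{H} gives $P_j\le P(t)+\Lambda M(D_{j,j+1}^{1/2}+P(t))$. Squaring and integrating, we get $\dt P_j^2\le C(1+\kappa^{-1})D_{j,j+1}$.
\end{itemize}
In the last two situations we can take $S=T$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Below, $C$ depends only on $\Lambda,M,S$, and $\theta\le1/12$. Let $e_j=\|\phi^j-u^j\|$. Let $d_j=\lambda_jq_j$ if Case 2 or 3 occurs at level $j$, and $d_j=0$ otherwise. We introduce the nondecreasing sequences
\[
b_n=\Big(\rho^2+\sigma\sum_{j<n}(e_j+\rho)^2\Big)^{1/2},\qquad
\bar d_n=\max_{j<n}d_j,\qquad\beta_n=b_n+\theta\bar d_n .
\]
We have $\|u^j\|,\|\phi^j\|\le r$ and $\|\bar\phi^j\|\le r+1$. For $\|v\|\le r+1$,
\begin{align}
|E(v)-E(u^j)|&\le P_j\|v-u^j\|+\Lambda\|v-u^j\|^2,\label{a}\\
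\big|\,\|p(v)\|-P_j\big|&\le\Lambda\big(\|v-u^j\|+\rho\big).\label{b}
\end{align}
The term $\rho$ in \eqref{b} is superfluous here and will be used in Section \ref{s5}.

Consider a level $j$ at which Case 2 or 3 occurs, and put $x=\Lambda X_j/q_j^2\in(0,\frac12]$. Then $\Lambda\lambda_j=x(1+2x)\le2x\le1$. By \eqref{taylor}, the ratio $(E(\bar\phi^j)-E(w^j))/X_j$ lies between $(1+2x)(1-x)\ge1$ and $(1+2x)(1+x)\le1+4x$. Since $d_j\ge X_j/q_j$, it follows that
\begin{equation}\label{over}
\lambda_j\le1,\qquad\lambda_jq_j^2\le2X_j,\qquad0\le E(z^j)-E(w^j)\le4\Lambda d_j^2 .
\end{equation}
In particular, only the first inequality in \eqref{test} can fail.

Fix $1\le n\le N$. Let $m$ be the largest index less than $n$ such that either $m=0$, or Case 1 occurs at level $m$, or Case 2 occurs at level $m$ with $d_m\le\rho$. Then $e_m\le2\rho$. Write $D=D_{m,n}$ and $Q=P_n+D^{1/2}$. By \eqref{H},
\begin{equation}\label{PQ}
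\|u^j-u^n\|\le MQ,\qquad P_j\le CQ\qquad(m\le j\le n).
\end{equation}

\medskip\noindent\textbf{Step 1: the gradient steps between $m$ and $n$.}
By \eqref{taylor} and \eqref{b},
\[
E(\phi^j)-E(z^{j+1})\le\tfrac32\sigma\|p(\phi^j)\|^2\le3\sigma P_j^2+3\Lambda^2\sigma(e_j+\rho)^2 .
\]
Hence \eqref{sig} and \eqref{PQ} give
\begin{equation}\label{c}
\sum_{j=m}^{n-1}\big[E(\phi^j)-E(z^{j+1})\big]\le\tfrac12D+C(\rho Q+b_n^2).
\end{equation}
By \eqref{b}, \eqref{PQ} and the Cauchy-Schwarz inequality, we also have
\begin{equation}\label{d}
\sigma\sum_{j=m}^{n-1}\|p(\phi^j)\|\le CSQ+\Lambda S^{1/2}b_n\le C(Q+b_n).
\end{equation}

\medskip\noindent\textbf{Step 2: the accepted corrections between $m$ and $n$.}
Let $n_1<\dots<n_J$ be the levels strictly between $m$ and $n$ at which Case 2 occurs, and let $n_0=m$. Put $a_0=\rho$ and $a_i=d_{n_i}$ for $i\ge1$. By the choice of $m$, we have $a_i\ge\rho$, and $\phi^j=z^j$ at all other levels strictly between $m$ and $n$. Therefore
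\[
z^{n_i}=\phi^{n_{i-1}}-\sigma\sum_{j=n_{i-1}}^{n_i-1}p(\phi^j),\qquad e_{n_{i-1}}\le\rho+a_{i-1}.
\]
We combine this with \eqref{test}, \eqref{inp} and \eqref{H} to get
\begin{equation}\label{rec}
a_i\le\theta\|\bar\phi^{n_i}-z^{n_i}\|\le\theta\big(2a_i+a_{i-1}+MD_{n_{i-1},n_i}^{1/2}+\nu_i\big),
\end{equation}
where
\[
\nu_i=M\,\frac{t^{n_i}-t^{n_{i-1}}}{T}P_{n_i}+\sigma\sum_{j=n_{i-1}}^{n_i-1}\|p(\phi^j)\|.
\]
Note that $\sum_iD_{n_{i-1},n_i}\le D$, and that $\sum_i\nu_i\le C(Q+b_n)$ by \eqref{PQ} and \eqref{d}. Let $Z=\sum_{i=1}^Ja_i^2$. Multiplying \eqref{rec} by $a_i$ and summing, we find
\[
Z\le\theta(3Z+\rho^2)+\theta M(ZD)^{1/2}+C\theta\bar d_n(Q+b_n).
\]
Since $3\theta\le\frac14$ and $\theta M(ZD)^{1/2}\le\frac14Z+\theta^2M^2D$, this gives $Z\le2\theta^2M^2D+C(\beta_nQ+\beta_n^2)$. We now require $32\Lambda M^2\theta^2\le1$. Then, by \eqref{over},
\begin{equation}\label{e}
\sum_{j=m+1}^{n-1}\big[E(z^j)-E(\phi^j)\big]\le4\Lambda Z\le\tfrac14D+C(\beta_nQ+\beta_n^2).
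\end{equation}

\medskip\noindent\textbf{Step 3: estimate for $X_n$ and $d_n$.}
The left-hand sides of \eqref{c} and \eqref{e} add up to $E(\phi^m)-E(z^n)$. By \eqref{a} and \eqref{PQ},
\[
E(\phi^m)\ge E(u^n)+D-C(\rho Q+\rho^2),\qquad E(\bar\phi^n)\le E(u^n)+\rho P_n+\Lambda\rho^2 .
\]
Hence $X_n\le-\frac14D+C(\beta_nQ+\beta_n^2)$. We use $C\beta_nD^{1/2}\le\frac18D+2C^2\beta_n^2$ and $P_n\le q_n+2\Lambda\rho$ to arrive at the key inequality
\begin{equation}\label{key}
X_n+\tfrac18D\le C(\beta_nq_n+\beta_n^2).
\end{equation}
In Cases 2 and 3, \eqref{over} and \eqref{key} yield $d_n^2\le2\lambda_nX_n\le C(\beta_nd_n+\beta_n^2)$. Thus, in all cases and for every $n$,
\[
d_n\le C_1(b_n+\theta\bar d_n),\qquad C_1=C_1(\Lambda,M,S).
\]
Our last requirement on $\theta_0$ is $2C_1\theta_0\le1$. Since $b_n$ is nondecreasing, induction on $n$ then gives
\begin{equation}\label{dn}
d_n\le2C_1b_n,\qquad\beta_n\le2b_n .
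\end{equation}

\medskip\noindent\textbf{Step 4: estimate for $e_n$.}
In Cases 1 and 2 we have $e_n\le\rho+d_n$. In Case 3 we have $\|\bar\phi^n-z^n\|<d_n/\theta$, so $e_n\le\rho+d_n/\theta$. By \eqref{dn}, in these three cases
\begin{equation}\label{en}
e_n\le C\theta^{-1}b_n .
\end{equation}
In Case 4, $X_n>q_n^2/(2\Lambda)$. So \eqref{key} and \eqref{dn} give $q_n^2+D\le Cb_n^2$, and hence $Q\le Cb_n$. Let $i$ be the largest index less than $n$ such that $i=0$ or Case 4 does not occur at level $i$. Then $i\ge m$, and $e_i\le C\theta^{-1}b_n$ by the cases already treated. Since $\phi^j=z^j$ for $i<j\le n$, \eqref{PQ} and \eqref{d} give
\[
e_n\le e_i+\|u^i-u^n\|+\sigma\sum_{j=i}^{n-1}\|p(\phi^j)\|\le e_i+Cb_n .
\]
So \eqref{en} holds in every case, with a larger $C$. It implies
\[
(e_n+\rho)^2\le C\theta^{-2}\Big(\rho^2+\sigma\sum_{j<n}(e_j+\rho)^2\Big),
\]
and the discrete Gronwall lemma gives \eqref{main}.
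\end{proof}

\subsection{The EC/BDF$k$ schemes}
If the predictor runs independently of the corrected values, Theorem \ref{th:main} transfers any error estimate in $V$ from $\bar\phi^n$ to $\phi^n$, at any order and on any grid. We now treat \eqref{bdf}, in which the corrected values drive the predictor. We recall first a known smoothing property.

\begin{lem}[{\cite[Chapter 10]{Tho}}]\label{lem:ker}
Let $1\le k\le6$ and define $r_j(z)$ by
\[
\Big(z+\sum_{i=1}^k\frac{(1-\zeta)^i}{i}\Big)^{-1}=\sum_{j\ge0}r_j(z)\zeta^j .
\]
There are $c,C>0$ such that $|r_j(z)|\le C(1+z)^{-1}e^{-cj\min\{z,1\}}$ for $z>0$. In particular, $z^\gamma|r_j(z)|\le C(j+1)^{-\gamma}$ for $0\le\gamma\le1$.
\end{lem}

Let $\cA$ be self-adjoint and positive definite in $V$, and let $V_\gamma$, $\gamma\in\mathbb R$, be the associated scale of spaces, with norms $|v|_\gamma=\|\cA^\gamma v\|$. We assume that for every $R>0$,
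\begin{align}
&|g(v)|_{-1/4}\le C_R,\quad|g(v)-g(w)|_{-3/4}\le C_R\|v-w\|&&\text{if }|v|_{1/2},|w|_{1/2}\le R,\label{G}\\
&|p(v)|_{1/2}\le C_R(1+|v|_{1/2})&&\text{if }v\in V_{1/2},\ \|v\|\le R.\label{Gp}
\end{align}
The scheme is then well defined in $V_{1/2}$ for every $\dt>0$.

\begin{thm}\label{th:bdf}
Let $1\le k\le6$ and $T<\infty$. Assume \eqref{G}, \eqref{Gp}, and that the solution $u$ of \eqref{sys} satisfies \eqref{H} and
\[
u\in C([0,T];V_{1/2})\cap W^{k,\infty}(0,T;V)\cap W^{k+1,\infty}(0,T;V_{-3/4}).
\]
Let $\phi^0=u^0$ and $\bar\phi^j=u^j$ for $j<k$. Use \eqref{bdf} for $n\ge k$ and the correction step for $n\ge1$, with a fixed $\theta\le\theta_0(\Lambda,M,T)$. Suppose that either $\sigma\le\dt^{k+1}$, or $\cK(u)\ge\kappa P^2$ and $\sigma\le\sigma_0\dt$. Then \eqref{stab} holds for every $\dt$, and for $\dt\le\dt_0$,
\[
\|\bar\phi^n-u(t^n)\|+\|\phi^n-u(t^n)\|\le C\dt^k\qquad\forall n\le T/\dt .
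\]
The constants $C$ and $\dt_0$ depend on $u$ only through $E_*$, $M$ and the above norms.
\end{thm}

\begin{proof}
Stability is Theorem \ref{th:stab}. Let $\bar e^j=\bar\phi^j-u^j$ and $y_j=\max_{i\le j}\|\bar e^i\|$. We prove by induction that
\begin{equation}\label{ind}
\|\bar e^j\|+|\bar e^j|_{1/2}\le1 .
\end{equation}
This is clear for $j<k$. Assume it for $j<n$, where $k\le n\le T/\dt$.

\medskip\noindent\textbf{Step 1: bounds for $\phi^j$, $j<n$.}
In Cases 1 and 2, \eqref{Gp} and $\lambda_j\le1$ give $|\phi^j|_{1/2}\le C$. In Cases 3 and 4, \eqref{Gp} gives
\[
1+|\phi^j|_{1/2}\le(1+C\sigma)(1+|\phi^{j-1}|_{1/2}).
\]
Since $\sigma n\le T$, we conclude that $|\phi^j|_{1/2}\le C$ for all $j<n$. Next, by Remark \ref{rem:sig}, Theorem \ref{th:main} applies to the first $j$ steps with $\rho=\max\{y_j,6\Lambda T\dt^k\}$, which is at most $1$ for small $\dt$. Therefore
\begin{equation}\label{tr}
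\|\phi^j-u^j\|\le C(y_j+\dt^k),\qquad j<n .
\end{equation}

\medskip\noindent\textbf{Step 2: estimate for $\|\bar e^n\|$.}
For $k\le j\le n$ we have $\dt^{-1}(\alpha_k\bar e^j-A_k(\bar e^{j-1}))+\cA\bar e^j=f^j$, with
\[
f^j=\Big[u_t(t^j)-\frac{\alpha_ku^j-A_k(u^{j-1})}{\dt}\Big]+\Big[g(u^j)-g\big(B_k(\phi^{j-1})\big)\Big].
\]
The first bracket is bounded in $V$, and is $O(\dt^k)$ in $V_{-3/4}$. Also $\|u^j-B_k(u^{j-1})\|\le C\dt^k$. Hence \eqref{G} and Step 1 give
\begin{equation}\label{f}
|f^j|_{-1/4}\le C,\qquad|f^j|_{-3/4}\le C(\dt^k+y_{j-1}).
\end{equation}
As the starting errors vanish,
\begin{equation}\label{duh}
\bar e^l=\dt\sum_{j=k}^lr_{l-j}(\dt\cA)f^j,\qquad k\le l\le n,
\end{equation}
and $\|\cA^\gamma r_{i-1}(\dt\cA)\|\le C(i\dt)^{-\gamma}$ for $0\le\gamma\le1$ by Lemma \ref{lem:ker}. Since $y_j$ is nondecreasing, it follows that
\[
y_l\le C\dt^k+C_2\dt\sum_{i=1}^l(i\dt)^{-3/4}y_{l-i},\qquad l\le n .
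\]
Choose $\omega$ with $C_2\int_0^\infty t^{-3/4}e^{-\omega t}dt\le\frac12$. Multiplying by $e^{-\omega l\dt}$ and taking the maximum over $l\le n$, we obtain $y_n\le C\dt^k$.

\medskip\noindent\textbf{Step 3: estimate for $|\bar e^n|_{1/2}$.}
By \eqref{f}, Step 2 and interpolation,
\[
|f^j|_{-3/8}\le|f^j|_{-3/4}^{1/4}|f^j|_{-1/4}^{3/4}\le C\dt^{k/4}.
\]
Using \eqref{duh} with $\gamma=7/8$, we get $|\bar e^n|_{1/2}\le C\dt^{k/4}$. All constants are independent of $n$, so \eqref{ind} holds for $j=n$ if $\dt$ is small. This completes the induction, and the result follows from Step 2 and \eqref{tr}.
\end{proof}

\section{Extension to fully discrete schemes and singular energies}\label{s5}

Let $V_h\subset V$ be a closed subspace, such as a spectral or conforming finite element space, and let $\Pi_h$ be the orthogonal projection of $V$ onto $V_h$. For $\phi^0,\bar\phi^n\in V_h$, we perform the correction with the discrete gradient $p_h=\Pi_hp$ in place of $p$.

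\begin{thm}
The fully discrete correction satisfies \eqref{stab} with $p_h$ in place of $p$. Under the assumptions of Theorem \ref{th:main}, and if $\|(I-\Pi_h)p(u^j)\|\le\rho$ for $0\le j\le N$, it satisfies \eqref{main} with constants independent of $V_h$.
\end{thm}

\begin{proof}
Since $(p(v),p_h(v))=\|p_h(v)\|^2$, inequality \eqref{taylor} holds for $p_h$. Since
\[
\|p_h(v)-p(u^j)\|\le\|\Pi_h(p(v)-p(u^j))\|+\|(I-\Pi_h)p(u^j)\|\le\Lambda\|v-u^j\|+\rho,
\]
so does \eqref{b}. These are the only properties of the correction direction used in the proofs of \eqref{stab} and \eqref{main}.
\end{proof}

\begin{remark}
For $\sigma=0$, the global assumptions on $E$ can be removed. Allow $E$ to take the value $+\infty$, and use Case 4 whenever $E$ or $p$ is undefined at $\bar\phi^n$. The energy is still nonincreasing by construction. The proof of Theorem \ref{th:main} now uses the regularity of $E$ only at the points $u^j$, within distance $2\rho$ of them, and on the segments from $\bar\phi^j$ to $w^j$. So \eqref{main} holds for $\rho\le\min\{1,r_0/2\}$, provided that, within distance $r_0$ of the exact trajectory, $p$ is $\Lambda$-Lipschitz and $\|p\|\le\Lambda r_0/2$. With $V=H^2$ and Lemma \ref{lem:H}(a), this covers logarithmic potentials and entropies along smooth solutions which avoid the singular values and the critical points.
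\end{remark}

\section{Examples and discussions}\label{s6}

We now verify the hypotheses for several models in dimension at most three, and then show that \eqref{H} cannot be omitted.

\medskip\noindent\textbf{Example 1.} Consider the four gradient flows simulated in \cite{ZS}, with periodic boundary conditions. They have the form
\[
\phi_t=-\cG\mu,\qquad\mu=\cL\phi+\cN(\phi),\qquad\cK=(\cG\mu,\mu)_{L^2}.
\]
We take $\|v\|^2=(\cL v,v)_{L^2}$, $\cA=\cG\cL$ and $g=\cG\cN$, so that $p=I+\cL^{-1}\cN$. When $\cG=-\Delta$, we subtract the means of $\phi$ and $\cN(\phi)$ and work with functions of mean zero. Up to positive coefficients, the data are as follows.
\begin{center}
\begin{tabular}{llll}
\hline
Model&$\cL$&$\cG$&$V_\gamma$\\\hline
Allen-Cahn&$I-\Delta$&$I$&$H^{1+2\gamma}$\\
Cahn-Hilliard&$I-\Delta$&$-\Delta$&$H^{1+4\gamma}$\\
Phase-field crystal&$I+(\Delta+1)^2$&$-\Delta$&$H^{2+6\gamma}$\\
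Penalized vesicle membrane&$I+\Delta^2$&$I$&$H^{2+4\gamma}$\\\hline
\end{tabular}
\end{center}
In the first three models $\cN$ is a cubic polynomial. In the fourth it is a combination of $\Delta(\phi^3)$, $\phi^2\Delta\phi$, $\Delta\phi$ and polynomials in $\phi$, with scalar coefficients which are continuous polynomials on $H^1$.

In every case the sublevel sets of $E$ are bounded in $V$. For the vesicle, the area penalty bounds the $H^1$ norm, and the bending energy then bounds $\|\Delta\phi\|_{L^2}$. By the Sobolev embeddings, $\cN:V\to L^2$ is Lipschitz on bounded sets. This gives the Lipschitz property of $p$, the compactness of $p-I$, and the second bound in \eqref{G}. The first bound in \eqref{G} holds because $H^s$ is an algebra for $s\ge2$. Condition \eqref{Gp} requires a bound for $\cN(v)$ in $L^2$ when $\cG=I$, and in $H^1$ when $\cG=-\Delta$. The latter follows from $\|\nabla(v^3)\|_{L^2}\le C\|v\|_{H^1}^2\|v\|_{H^2}$.

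Let $|v|_W^2=(\cG^{-1}v,v)_{L^2}$. Then \eqref{ons} holds with $c_4=1$. The left-hand side of \eqref{gard} is at least $\frac12\|v-w\|^2-C\|v-w\|\|v-w\|_{L^2}$, so \eqref{gard} follows by interpolating $L^2$ between $V$ and $W$. Thus Lemma \ref{lem:H}(c) applies, and $\Lambda$, $M$, $\theta_0$, $\sigma_0$ depend only on the model, $E_*$ and $T$.

With $\sigma=\min\{\sigma_0\dt,1/\Lambda\}$, the EC/BDF$k$ schemes therefore dissipate the original energy and approach the set of true steady states for every $\dt$. They are $k$th-order accurate for solutions with the regularity in Theorem \ref{th:bdf}, however close these come to equilibrium.

\medskip\noindent\textbf{Example 2.} Consider the Cahn-Hilliard-Navier-Stokes system in a smooth bounded domain,
\begin{align*}
&\psi_t+\nabla\cdot(\psi\mathbf v)=\Delta\mu,\qquad\mu=-\Delta\psi+\psi^3-\psi,\\
&\mathbf v_t+\nu\cS\mathbf v+\mathbb P\,\nabla\cdot(\mathbf v\otimes\mathbf v+\nabla\psi\otimes\nabla\psi)=0,
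\end{align*}
with $\mathbf v=0$ and $\partial_{\mathbf n}\psi=\partial_{\mathbf n}\mu=0$ on the boundary. Here $\mathbb P$ is the Leray projection and $\cS$ is the Stokes operator. This is not a gradient flow. Its energy and dissipation are
\[
E=\int_\Omega\tfrac12|\nabla\psi|^2+\tfrac14(\psi^2-1)^2+\tfrac12|\mathbf v|^2\,dx,\qquad
\cK=\|\nabla\mu\|_{L^2}^2+\nu\|\nabla\mathbf v\|_{L^2}^2 .
\]
After subtracting the mean of $\psi$, we take $V=\dot H^1\times\mathbb PL^2$, where the dot indicates mean zero, with norm $(\|\nabla\psi\|_{L^2}^2+\|\mathbf v\|_{L^2}^2)^{1/2}$. Let $\cA=\mathrm{diag}(\Delta_N^2,\nu\cS)$, with $\Delta_N$ the Neumann Laplacian. Then
\[
V_{1/2}\subset H^3\times H_0^1,\qquad V_{-1/4}=\dot L^2\times D(\cS^{1/4})',\qquad V_{-3/4}=D(\Delta_N)'\times D(\cS^{3/4})'.
\]

On bounded sets of $V_{1/2}$, the first component of $g$, namely $\nabla\cdot(\psi\mathbf v)-\Delta(\psi^3-\psi)$, is bounded in $L^2$. On the same sets, $\psi\mathbf v$ and $\psi^3-\psi$ are Lipschitz from $V$ to $L^2$. The tensor $\mathbf v\otimes\mathbf v+\nabla\psi\otimes\nabla\psi$ is Lipschitz from $V$ to $L^{3/2}$, and its divergence is bounded in $L^{3/2}$. Since $D(\cS^{1/4})\subset L^3$ and $D(\cS^{3/4})\subset W_0^{1,3}$, condition \eqref{G} follows. The gradient $p$ is the identity on the velocity, so \eqref{Gp} and the compactness of $p-I$ follow as in Example 1.

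Let $W$ be the dual of $\dot H^1\times D(\cS^{1/2})$. Inequality \eqref{gard} and the second inequality in \eqref{ons} follow as before. Using $\mathbb P\,\nabla\cdot(\nabla\psi\otimes\nabla\psi)=\mathbb P(\psi\nabla\mu)$, we find
\[
|(\psi_t,\mathbf v_t)|_W\le C\big(1+\|\psi\|_{L^3}+\|\mathbf v\|_{L^3}\big)\cK^{1/2},
\]
which is the first inequality in \eqref{ons}. Hence the conclusions of Example 1 hold, with $M$, $\theta_0$, $\sigma_0$ depending also on $\sup_t\|\mathbf v\|_{L^3}$. The scheme conserves mass. Each step consists of one fourth-order problem, one generalized Stokes problem and at most two Poisson problems, all linear, decoupled and with constant coefficients.

\medskip\noindent\textbf{Example 3.} Let $h(x,y)=x^4+y^4-1$, and consider
\begin{equation}\label{fer}
x_t=-h_y-hh_x,\qquad y_t=h_x-hh_y,\qquad E=h^2,\qquad\cK=2h^2|\nabla h|^2 .
\end{equation}
This system satisfies the energy law, and $E$ satisfies the assumptions of Section \ref{s3}. The solution $u$ with $u(0)=(1,0)$ moves with positive speed along the limit cycle $\{h=0\}$, on which $E$ and its gradient vanish. So \eqref{H} fails.

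Call a scheme \emph{arithmetic} if it computes each $\phi^n$ from $\phi^0$, $\dt$ and a fixed finite list of real constants by finitely many additions, subtractions, multiplications, divisions and comparisons. The number of operations may depend on the data. For polynomial systems this includes explicit and linearly implicit methods, implicit methods solved by finitely many Newton iterations, and the GSAV, R-GSAV and EC/BDF$k$ schemes with arithmetic starting procedures.

\begin{thm}\label{th:no}
Apply an arithmetic scheme to \eqref{fer} with $\phi^0=(1,0)$ and $\dt=1/N$. If $E(\phi^n)\le E(\phi^{n-1})$ for $1\le n\le N$ and all large $N$, then
\[
\liminf_{N\to\infty}\ \max_{0\le n\le N}|\phi^n-u(n/N)|>0 .
\]
\end{thm}

\begin{proof}
Let $\mathbb F\subset\mathbb R$ be the field generated by the constants of the scheme. Then $\phi^n\in\mathbb F^2$. Since $0\le E(\phi^n)\le E(\phi^0)=0$, every $\phi^n$ lies on the curve $x^4+y^4=1$, whose projective closure is smooth of genus three. By Faltings' theorem \cite{Fal}, a smooth projective curve of genus at least two over a finitely generated extension of $\mathbb Q$ has only finitely many points over that field. Thus all $\phi^n$ belong to a finite set which does not depend on $N$. The arc $u([0,1])$ contains a point at positive distance from this set, and the assertion follows from the continuity of $u$.
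\end{proof}

For schemes with rational constants, Fermat's theorem for the exponent four suffices, and the only available points are $(\pm1,0)$ and $(0,\pm1)$.

\medskip
Our results have some limits. The unconditional decrease in \eqref{stab} is measured by $\|p\|^2$, which is in general weaker than $\cK$. The errors are estimated in the energy norm, and nothing is claimed about the accuracy of transients for large $\dt$. The threshold $\theta_0$ given by the proof is probably pessimistic, and we have not studied the choice of parameters by numerical experiments.

In summary, for dissipative systems which satisfy \eqref{H}, accuracy and energy stability can be treated separately. One may choose the scheme for its accuracy and cost, and then obtain unconditional dissipation of the original energy from an explicit formula, at the price of a constant factor in the error.

\end{document}
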